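\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\cl}{cl}
\newcommand{\kzerox}{k_0\langle X\rangle}
\newcommand{\konex}{k_1\langle X\rangle}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{The identities and the central polynomials of matrix algebras over the Grassmann algebra in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be the infinite dimensional unitary Grassmann algebra over a field of
characteristic $p>2$. We prove that the verbally prime algebra $M_{a,b}(G)$ has no
finite basis of identities when $a,b\ge2$. Over a finite field, the same holds for
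$M_n(G)$, $n\ge2$, and for $M_{a,b}(G)$, $a+b\ge3$. Over every field of characteristic
$p>2$, the $T$-spaces of central polynomials of $M_n(G)$, $n\ge1$, and of $M_{a,b}(G)$,
$a,b\ge2$, are not finitely generated.
\end{abstract}

\section{Introduction and preliminaries}

Fix a field $k$ of characteristic $p>2$ and a countably infinite set $X$ of variables.
We write $\kzerox$ and $\konex$ for the free nonunitary and unitary associative
algebras on $X$. A $T$-space is a subspace that is stable under all endomorphisms, and
a $T$-ideal is an ideal with this property. For an algebra $A$, let
$T(A)\subseteq\kzerox$ be the $T$-ideal of identities of $A$, and let $CP(A)$ be the
$T$-space of polynomials all of whose values on $A$ are central. The algebra $A$ is
\emph{finitely based} if $T(A)$ is finitely generated as a $T$-ideal.

Let $C$ be a supercommutative algebra and let $n=a+b$, with $a,b\ge1$. Give each index
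$l\in\{1,\dots,n\}$ a parity $|l|$, so that $a$ indices are even and $b$ are odd, in
any order. Then $M_{a,b}(C)$ is the subalgebra of $M_n(C)$ whose $(l,m)$ entries have
parity $|l|+|m|$. We shall study $M_n(G)$ and $M_{a,b}(G)$, where $G$ is the infinite
dimensional unitary Grassmann algebra over $k$.

In characteristic zero, Kemer \cite{Ke} showed that these algebras, together with the
$M_n(k)$, give all the nontrivial verbally prime $T$-ideals. On this foundation he
proved that every $T$-ideal is finitely generated, and Shchigolev \cite{Sh3} extended
that conclusion to $T$-spaces. In characteristic $p$, Belov \cite{Be}, Grishin
\cite{Gr} and Shchigolev \cite{Sh1,Sh2} constructed systems of polynomials that have
no finite basis. Those systems were designed as counterexamples, and they leave open
whether the basic algebras of the theory are finitely based (see the survey \cite{Dr}).

For the Grassmann algebra the answer is yes, by Giambruno and Koshlukov \cite{GK} over
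an infinite field and by Bekh-Ochir and Rankin \cite{BR2} over a finite one. It is also
yes for $M_2(k)$ \cite{Ko}, and for every finite ring \cite{Kr,Lv}. The $T$-space
$CP(G)$ was described in \cite{BR1,BR2,BKKS}. It contains the polynomials
\[
 w_t=\prod_{i=1}^t[x_{2i-1},x_{2i}]x_{2i-1}^{p-1}x_{2i}^{p-1},
\]
and it is not finitely generated \cite{BR3,BKKS}. For $M_n(G)$, $n\ge2$, and
$M_{a,b}(G)$, work in characteristic $p$ has dealt with such matters as graded
identities, Gelfand--Kirillov dimension and the failure of Kemer's tensor product
theorem \cite{AK,AFK}. We know of no published example of one of these algebras that
is not finitely based.

We shall show that, for every odd prime $p$, the algebra
\[
 M_{a,b}(G),\qquad a,b\ge2,
\]
is not finitely based, whatever the field $k$. When $k$ is finite, we show that none of
\[
 M_n(G),\quad n\ge2,\qquad\qquad M_{a,b}(G),\quad a+b\ge3,
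\]
is finitely based. These are all the members of the two families other than $G$ and
$M_{1,1}(G)$. We also show that, for every $k$, the $T$-spaces
\[
 CP(M_n(G)),\quad n\ge1,\qquad\qquad CP(M_{a,b}(G)),\quad a,b\ge2,
\]
are not finitely generated. Our methods do not decide the finite basis problem for
$M_{1,1}(G)$, nor, when $k$ is infinite, for $M_n(G)$ and $M_{a,1}(G)$.

In each case we prove that polynomials in a bounded number of variables do not suffice.
Let $T_r(A)$ and $CP_r(A)$ be the $T$-spaces generated by the elements of $T(A)$ and of
$CP(A)$, respectively, that involve at most $r$ variables. The $T$-ideal generated by
$f$ is the $T$-space generated by $f$, $xf$, $fy$ and $xfy$, where $x,y$ are new
variables. Hence $A$ is not finitely based if $T_r(A)\ne T(A)$ for all $r$. The
algebras on which we evaluate polynomials are unitary, so the results hold in $\konex$
as well.

The idea of the proofs is to attach a de Rham cohomology class to a value of a
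polynomial. For an identity or a central polynomial in $r$ variables, the degree of
this class is bounded in terms of $r$. We then exhibit polynomials whose classes have
arbitrarily large degree. Several of the ingredients are classical.
Lemma~\ref{lemma: class} is a truncated form of the Cartier isomorphism \cite{Ca}. The
connection between the identities of $G$ and differential forms is developed in
\cite{FS}. The product in Definition~\ref{definition: D} imitates that of differential
characters \cite{CS}. We separate matrix indices by the device of Formanek \cite{Fo},
and our identity for $M_n(G)$ over a finite field is modelled on Shchigolev's
\cite{Sh1}.

The rest of this section collects the tools. The symbol $\cA$ stands for either $M_n$
or $M_{a,b}$, and the $e_{lm}$ are matrix units. The centre of $\cA(G)$ consists of the
scalar matrices with even entries.

\begin{lemma}\label{lemma: basic}
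\begin{enumerate}
\item If $g\in G$ has constant term $\lambda$, then $g^p=\lambda^p$.
\item If $g_i=c_i+h_i\in G$, with $c_i$ even and $h_i$ odd, then
 $w_t(g_1,\dots,g_{2t})=2^t\prod_{i=1}^{2t}c_i^{p-1}h_i$, which is central.
\item To show that a polynomial lies in $T(\cA(G))$, or in $CP(\cA(G))$, it is enough
 to treat, over each extension field of $k$, the substitutions in which one chosen
 variable is a diagonal matrix.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from $(c+h)^m=c^m+mc^{m-1}h$ and $[g_1,g_2]=2h_1h_2$, and
from the additivity of $c\mapsto c^p$ on even elements (see \cite{BR1}).

For (iii), it suffices to evaluate at generic matrices. Their entries lie in a finite
dimensional Grassmann algebra over an algebraically closed field that contains the even
indeterminates. Let $I$ be the radical of this algebra. The constant term of a generic
matrix $P$ has distinct eigenvalues $\lambda_l$, and after a conjugation it is diagonal.
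If the off-diagonal entries of $P$ lie in $I^q$, $q\ge1$, then conjugation by
$1+\sum_{l\ne m}(\lambda_m-\lambda_l)^{-1}P_{lm}e_{lm}$ moves them into $I^{q+1}$.
All these conjugations preserve $\cA$, and $I$ is nilpotent.
\end{proof}

In a supercommutative algebra, let $x\mapsto\bar x$ be the automorphism that changes
the sign of the odd elements. An \emph{odd derivation} is a parity reversing linear map
$d$ with $d(xy)=dx\cdot y+\bar x\,dy$. We call $x$ \emph{closed} if $dx=0$, and
\emph{exact} if it lies in the image of $d$. The product of a closed element and an
exact element is exact. Both $d$ and the bar are applied to matrices entrywise.

\begin{definition}\label{definition: forms}
A \emph{free differential algebra of rank $m$} is a free supercommutative algebra
$\widehat C$ on finitely many homogeneous generators, namely some \emph{constants},
$m$ \emph{coordinates} $z_1,\dots,z_m$, and elements $dz_1,\dots,dz_m$ of the opposite
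parities. It carries the odd derivation $d$ that kills the constants and sends
\[
 z_i\mapsto dz_i\mapsto\lambda_iz_i,
\]
where $\lambda_i\in\{0,1,-1\}$, and $\lambda_i=0$ if $z_i$ is odd. The quotient $C$ of
$\widehat C$ by the $p$th powers of all the even generators is a \emph{truncated
differential algebra of rank $m$}. In either algebra, $S$ denotes the unitary
subalgebra generated by the constants. A \emph{morphism} is a homomorphism that
preserves parity, commutes with $d$ and maps $S$ into $S$.
\end{definition}

A truncated differential algebra $C$ has a parity preserving embedding in $G$: send
each even generator to a sum of $p-1$ products of pairs of Grassmann generators, and
each odd generator to a Grassmann generator, using no Grassmann generator twice.
Thus $\cA(C)\subseteq\cA(G)$.

\begin{definition}\label{definition: height}
Put $\omega(z)=z^{p-1}dz$ for even $z$, and $\omega(z)=z(dz)^{p-1}$ for odd $z$. For
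an element $x$ of a truncated differential algebra, let $\cl(x)$ be the sum of those
terms of $x$ whose monomials have the form $s\,\omega(z_{i_1})\cdots\omega(z_{i_l})$,
with $s\in S$ and $l\ge0$. The \emph{height} of $x$ is the largest $l$ that occurs, and
is $0$ if $\cl(x)=0$.
\end{definition}

\begin{lemma}\label{lemma: class}
Let $C$ and $\Omega$ be truncated differential algebras.
\begin{enumerate}
\item If $x$ is exact, then $\cl(x)=0$. If $x$ is closed, then $x-\cl(x)$ is exact.
 If $x$ and $y$ are closed, then $\cl(xy)=\cl(x)\cl(y)$.
\item If $\varphi:C\to\Omega$ is a morphism and $x\in C$ is closed, then the height of
 $\varphi(x)$ is at most the rank of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero monomial has a total degree $j_i\in\{0,\dots,p\}$ in $z_i$ and $dz_i$, and
$d$ preserves these degrees. The monomials retained by $\cl$ are those with every
$j_i\in\{0,p\}$, and $d$ kills them. Let $\kappa_i$ be the odd derivation that sends
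$dz_i$ to $z_i$ and kills the other generators. Then $d\kappa_i+\kappa_id$ is
multiplication by $j_i$. So a closed multihomogeneous element with $0<j_i<p$ for some
$i$ is exact, and (i) follows.

By (i), to prove (ii) it is enough to show that $\omega(z)$ has height at most $1$ when
$z$ is the image of a coordinate. Such a $z$ is nilpotent, so $z=\sum_l m_l$, where
the $m_l$ are multiples of distinct monomials of positive degree. Expand $\omega(z)$,
and collect the terms that have degree $\nu_l$ in $m_l$ and $dm_l$ for each $l$. Here
$\sum\nu_l=p$.

Suppose that every $\nu_l<p$, and let $c=(p-1)!/\prod\nu_l!\in k$. If $z$ is even, the
collected terms add up to $c\,d(\prod m_l^{\nu_l})$. If $z$ is odd, they add up to
\[
 c\sum_{l:\,\nu_l>0}\nu_l\,m_l(dm_l)^{\nu_l-1}\prod_{j\ne l}(dm_j)^{\nu_j}.
\]
In this case $d^2z=0$, and monomials are eigenvectors of $d^2$, so each $dm_l$ is
closed. As $d(m_lm_j)=m_j\,dm_l-m_l\,dm_j$, the products in the sum are congruent to
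one another modulo exact elements. Since $\sum\nu_l=p$, the sum is exact.

It follows that $\cl(\omega(z))=\sum_l\cl(\omega(m_l))$. If $m_l$ is a multiple of a
single generator, then $\omega(m_l)$ is zero or a multiple of $\omega$ of a coordinate.
For a product $m$ of two or more generators we have $\omega(m)=0$. Indeed, if $m$ is
even, then either $m^2=0$ or each term of $m^{p-1}dm$ contains the $p$th power of a
generator. If $m=ym'$ is odd, with $y$ an odd generator, then
$\omega(m)=\omega(y)m'^{\,p}=0$.
\end{proof}

For a matrix $\theta\in M_n(k)$ and a supercommutative algebra $C$ with an odd
derivation, put
\[
 B(C)=\{\,P\in\cA(C)\mid dP=\bar P\theta-\theta P\,\}.
\]
By the Leibniz rule, $B(C)$ is a unitary subalgebra of $\cA(C)$. In Sections 2 and 3 we
use the following two choices, where $n'=n-1$.
\begin{description}
\item[Case I.] $\cA=M_{a,b}$, the indices $n'$ and $n$ have opposite parities,
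 $\theta=e_{n'n}$, $h=e_{nn'}$, and $d^2=0$.
\item[Case II.] $\cA=M_n$, $\theta=e_{nn}$ and $h=\frac12e_{nn}$.
\end{description}
Let $e=\theta h+h\theta$, which is $e_{n'n'}+e_{nn}$ in Case I and $e_{nn}$ in Case II,
and let $\pi=1-e$. The indices $l$ with $\pi_{ll}=1$, and the entries of
$P_0=\pi P\pi$, will be called \emph{outer}. Put $\mu(P,Q)=-\pi\bar PhQ\pi$.

\begin{lemma}\label{lemma: B}
\begin{enumerate}
\item A matrix $P\in\cA(C)$ lies in $B(C)$ if and only if $P_0$ is closed and
 $P=P_0+\xi+\sum_{l\text{ outer}}\bigl(\alpha_l(u_l)+\beta_l(v_l)\bigr)$, where the
 summands have the following forms. In Case I,
 \begin{gather*}
  \alpha_l(u)=\overline{du}\,e_{ln'}+u\,e_{ln},\qquad \beta_l(v)=v\,e_{n'l}-dv\,e_{nl},\\
  \xi=\xi(z,z')=z\,e_{n'n'}+z'e_{n'n}-dz\,e_{nn'}+(z-dz')e_{nn}.
 \end{gather*}
 In Case II,
 \[
  \alpha_l(u)=(u-du)e_{ln},\quad\beta_l(v)=(v-dv)e_{nl},\quad
  \xi=\xi(z)=(z-\tfrac12dz)e_{nn},
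 \]
 where $u,v,z$ are even, $d^2u=-u$, $d^2v=v$ and $d^2z=0$.
\item For $P,Q,R\in B(C)$,
 \begin{align*}
  d\mu(P,Q)&=(PQ)_0-P_0Q_0,\\
  d(\pi Ph\bar QhR\pi)&=\pi\bar P(e\bar Qh-hQe)R\pi.
 \end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the defining equation, written out entry by entry. For (ii), note that
$d\bar P=\theta\bar P-P\theta$ and $\pi\theta=\theta\pi=0$. Hence
$d\mu(P,Q)=\pi P(\theta h+h\theta)Q\pi=\pi PeQ\pi$. In the same way, the left side of
the second formula is
$\pi\bar P\bigl(\theta h\bar Qh+h(\theta\bar Q-Q\theta)h-hQh\theta\bigr)R\pi$.
\end{proof}

We refer to $u_l,v_l,z,z'$ as the \emph{parameters} of $P$.

\section{The identities and the central polynomials of $M_{a,b}(G)$ over an infinite field}

In this section $k$ is infinite, $a,b\ge2$, and $A=M_{a,b}(G)$. We work in Case I, and
we number the indices so that $|1|=|n|$ and $|2|=|n'|$.

We first enlarge $B(C)$ by recording a primitive for the exact part of each outer entry.

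\begin{definition}\label{definition: D}
Let $C$ be a truncated differential algebra with $d^2=0$. Consider pairs $(P,\eta)$ in
which $P\in B(C)$ and $\eta=\pi\eta\pi$ is a matrix whose $(l,m)$ entry has parity
$|l|+|m|+1$ and is taken modulo exact elements. Let $D(C)$ be the space of those pairs
for which $s=P_0-d\eta$ has its entries in $S$. Define
\[
 (P,\eta)(Q,\zeta)=\bigl(PQ,\ \bar s\zeta+\eta Q_0+\mu(P,Q)\bigr).
\]
\end{definition}

\begin{lemma}\label{lemma: D}
$D(C)$ is an associative algebra with identity element $(1,0)$. The maps
$(P,\eta)\mapsto P$ and $(P,\eta)\mapsto s$ are multiplicative, and each morphism
$C\to\Omega$ induces a homomorphism $D(C)\to D(\Omega)$.
\end{lemma}

\begin{proof}
The product is well defined modulo exact elements, since $s$ and $Q_0$ are closed. By
Lemma~\ref{lemma: B}~(ii),
\[
 (PQ)_0-d\bigl(\bar s\zeta+\eta Q_0+\mu(P,Q)\bigr)=P_0Q_0-s\,d\zeta-d\eta\,Q_0=s(Q_0-d\zeta).
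\]
So $D(C)$ is closed under the product, and $s$ is multiplicative. The associator of
$(P,\eta)$, $(Q,\zeta)$ and $(R,\rho)$ has first component $0$ and second component
\[
 \mu(P,Q)R_0+\mu(PQ,R)-\mu(P,QR)-\bar s\mu(Q,R)-\eta\,d\mu(Q,R).
\]
Since $d(\bar\eta\mu)=\eta\,d\mu-\overline{d\eta}\,\mu$, the last two terms add up to
$-\bar P_0\mu(Q,R)$ modulo exact elements. The expression then becomes
$\pi\bar P(hQe-e\bar Qh)R\pi$, which is exact by Lemma~\ref{lemma: B}~(ii). The other
assertions are immediate.
\end{proof}

\begin{lemma}\label{lemma: few variables}
Let $f\in CP_r(A)$, and let $(P,\eta)$ be a value of $f$ on $D(\Omega)$. Then every
off-diagonal entry of $\eta$ has height at most $n^2r$.
\end{lemma}

\begin{proof}
We may assume that $f\in CP(A)$ involves $r$ variables. An element of $D(\Omega)$ is
determined by the entries of $s$, by representatives for the entries of its second
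component, and by the parameters of its first component. In each of the $r$ arguments,
replace each of these data by its constant term plus a new generator of the same
parity. The new generator is to be a constant for an entry of $s$, and otherwise a
coordinate with $d^2=0$. This defines a truncated differential algebra $C$ of rank
$\bigl((n-2)^2+2(n-2)+2\bigr)r\le n^2r$, a morphism $\varphi:C\to\Omega$, and $r$
elements of $D(C)$ that $\varphi$ maps to the given arguments.

Let $(P',\eta')$ be the value of $f$ at these elements. By Lemma~\ref{lemma: D}, both
$P'$ and $P'_0-d\eta'$ are values of $f$ on $\cA(C)\subseteq A$, so both are diagonal.
Hence the off-diagonal entries of $\eta'$ are closed. As $\eta=\varphi(\eta')$,
Lemma~\ref{lemma: class}~(ii) applies.
\end{proof}

A word $m=y_1\cdots y_L$ has \emph{positions} $0,\dots,L$, lying before, between and
after its letters. Given a variable $x$ and a commutative polynomial
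$\Delta=\sum c_\nu\tau_0^{\nu_0}\cdots\tau_L^{\nu_L}$, put
\[
 m^\Delta=\sum c_\nu\,x^{p\nu_0}y_1x^{p\nu_1}y_2\cdots y_Lx^{p\nu_L}.
\]
Suppose that we substitute matrices, and that $x^p$ becomes diagonal with central
entries $\delta_1,\dots,\delta_n$. Then $m^\Delta$ takes the value
\begin{equation}\label{equation: paths}
 \sum_{i_0,\dots,i_L}\Delta(\delta_{i_0},\dots,\delta_{i_L})\,
 (y_1)_{i_0i_1}\cdots(y_L)_{i_{L-1}i_L}\,e_{i_0i_L}.
\end{equation}
If the positions are coloured by integers, the \emph{separating polynomial} of the
colouring is the product of the $\tau_i-\tau_j$ over all pairs of positions for which
$i$ has a smaller colour than $j$. When $\Delta$ is a multiple of it, a term of
(\ref{equation: paths}) vanishes unless positions of different colours receive
different indices.

\begin{definition}\label{definition: f}
Let $t\ge2$ and $N=t+2$. Put
\[
 m_l=x_l\quad(1\le l\le t),\qquad m_{t+1}=1,\qquad m_N=x_1^{p-1}\cdots x_t^{p-1},
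\]
and, with further variables $y,y',c_l,c'_l$, let
\[
 m=(ym_1y')\,c_1\,(ym_2y')\,c_2\cdots c_{N-1}\,(ym_Ny')\,c'_2c'_3\cdots c'_{n-3}.
\]
The factors $ym_ly'$ are the \emph{passes} of $m$. The position just before a pass has
colour $1$, the positions inside a pass have colour $0$, the position just after a pass
has colour $2$, and the position just after $c'_l$ has colour $l+1$. Let $m'$ be
obtained from $m$ by interchanging the first two passes. It has the same colouring.
With $\Delta$ the separating polynomial and $x=x_1$, define
\[
 f_t=m^\Delta-(m')^\Delta.
\]
\end{definition}

\begin{lemma}\label{lemma: identity}
$f_t\in T(A)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma: basic}~(iii), we may take $x_1$ diagonal and use
(\ref{equation: paths}). We need only consider the terms in which different colours
receive different indices. There are $n-1$ colours. So either colour $0$ receives a
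single index, or it receives two indices and every other colour receives one. In the
latter case, let $i$ and $j$ be the indices of colours $1$ and $2$.

Match each term of $m^\Delta$ with the term of $(m')^\Delta$ obtained by interchanging
the indices inside the first two passes. Matched terms have the same coefficient, since
$\Delta$ is symmetric in the positions of colour $0$. If colour $0$ receives a single
index $w$, the two products differ by the interchange of the even elements $(x_1)_{ww}$
and $(x_2)_{ww}$. If colour $0$ receives two indices and $|i|=|j|$, the two products
differ by the interchange of the products along the first two passes, and these are
even. In both cases the matched terms cancel.

There remains the case in which colour $0$ receives two indices and $|i|\ne|j|$. Each
pass leads from $i$ to $j$, so it uses an entry whose row has parity $|i|$ and whose
column has parity $|j|$. Such an entry is odd. Let us count those that are available.
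Each of the two indices $w$ of colour $0$ provides exactly one of $y_{iw}$ and
$y'_{wj}$. Each of $x_2,\dots,x_t$ provides at most one, and the diagonal matrix $x_1$
provides none. This makes at most $t+1$ entries for $t+2$ passes. Some odd entry
therefore occurs twice, and the term is zero.
\end{proof}

\begin{lemma}\label{lemma: value}
Suppose that $p$ divides $t+2$. Then, for a suitable $\Omega$, the polynomial $f_t$ has
a value $(P,\eta)$ on $D(\Omega)$ for which $\eta_{1,n-2}$ has height $t+1$.
\end{lemma}

\begin{proof}
Let $\Omega$ have even coordinates $z_0,\dots,z_t$, with $d^2=0$, and sufficiently many
odd constants. Choose distinct nonzero $\lambda_1,\dots,\lambda_{n-2}\in k$, and put
$\Lambda=\sum\lambda_le_{ll}$ and $u=1+z_0$. Substitute the following matrices, each
with second component $0$:
\begin{gather*}
 y\mapsto\alpha_1(u),\qquad y'\mapsto\beta_2(1),\qquad
 x_1\mapsto\Lambda+\xi(z_1,0),\qquad x_l\mapsto\xi(z_l,0)\quad(l\ge2),\\
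 c_l\mapsto\gamma_le_{21},\qquad c'_l\mapsto\gamma'_le_{l,l+1}.
\end{gather*}
Here $\gamma'_l=1$ if $|l|=|l+1|$, while the other $\gamma'_l$ and the $\gamma_l$ are
distinct odd constants. Let $\gamma\ne0$ be the product of them all.

For even $g$ and $z$ we have $\xi(g,0)\xi(z,0)=\xi(gz,0)$ and
$\alpha_1(g)\xi(z,0)=\alpha_1(gz)$. In particular $x_1^p\mapsto(\Lambda^p,0)$. This
element acts as $\lambda_l^p$ at a position of colour $l\ge1$, and as $0$ at a position
of colour $0$. So the value of $f_t$ is a nonzero scalar multiple of that of $m-m'$.

The $l$th pass takes the value $(-dg_l\,e_{12},\,-g_le_{12})$, where
\[
 g_l=uz_l\quad(1\le l\le t),\qquad g_{t+1}=u,\qquad g_N=uz_1^{p-1}\cdots z_t^{p-1}.
\]
This element has $s=0$. Hence the second component of the value of $m-m'$ is
\[
 \pm\gamma\,(g_1\,dg_2-g_2\,dg_1)\,dg_3\cdots dg_N\;e_{1,n-2}.
\]
Since $g_i\,dg_j+g_j\,dg_i$ is exact, its entry is congruent modulo exact elements to
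\[
 \pm2\gamma\,g_N\,dg_1\cdots dg_{t+1}
 =\pm2\gamma\,u^{t+1}dz_0\;\omega(z_1)\cdots\omega(z_t).
\]
Now $u^p=1$, so $u^{t+1}=(1+z_0)^{p-1}$. Applying $\cl$, we obtain
$\pm2\gamma\,\omega(z_0)\omega(z_1)\cdots\omega(z_t)$.
\end{proof}

\begin{theorem}\label{theorem: infinite}
Let $k$ be an infinite field of characteristic $p>2$, and let $a,b\ge2$. Then
$M_{a,b}(G)$ is not finitely based, and $CP(M_{a,b}(G))$ is not finitely generated as a
$T$-space.
\end{theorem}

\begin{proof}
Given $r\ge1$, choose $t\ge n^2r$ with $t+2$ divisible by $p$. Then $f_t\in T(A)$ by
Lemma~\ref{lemma: identity}. Since $n-2\ne1$, Lemmas~\ref{lemma: few variables} and
\ref{lemma: value} show that $f_t\notin CP_r(A)$. As $T_r(A)\subseteq CP_r(A)$, both
assertions follow.
\end{proof}

\begin{corollary}
Let $G_{\mathbb Z}$ be the Grassmann ring over the integers. For $a,b\ge2$, the ring
$M_{a,b}(G_{\mathbb Z})$ has no finite basis of identities. This remains true after
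inverting any finite set of primes.
\end{corollary}

\begin{proof}
Choose an odd prime $p$ that is not inverted. The proof of Lemma~\ref{lemma: identity}
is valid in characteristic zero, so each $f_t$ is an identity of the ring. A polynomial
map that vanishes at all integer points is zero, so every identity of the ring reduces
to an identity of $A$. A finite basis would therefore place all the $f_t$ in one
$T_r(A)$.
\end{proof}

\section{The identities of $M_n(G)$ and $M_{a,b}(G)$ over a finite field}

In this section $k$ is finite and $A=\cA(G)$. In Case I we assume that $a\ge b$ and
$n\ge3$, and we number the indices so that the even ones are $1,\dots,a-1$ and $n$. In
Case II we assume that $n\ge2$. Let $o$ be the largest outer index.

\begin{definition}\label{definition: weights}
A free differential algebra is \emph{weighted} if it is $\mathbb Z$-graded so that the
constants have weight $0$, and each $z_i$ has the same weight as $dz_i$, namely $0$,
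$1$ or $-1$. We require that $\lambda_i=0$ in Case I, and that $-\lambda_i$ is the
weight of $z_i$ in Case II.

Let $C$ be such an algebra, or its quotient by a graded ideal stable under $d$. Let
$B'(C)$ consist of those $P\in B(C)$ for which $\pi Pe$, $eP\pi$ and $ePe$ have entries
of weights $1$, $-1$ and $0$, respectively, and each outer entry has the form $s+d\eta$,
with $s\in S$ and $\eta$ of weight $0$.
\end{definition}

By Lemma~\ref{lemma: B}~(ii), $B'(C)$ is a unitary subalgebra of $B(C)$.

Let $\widehat\Omega$ be a weighted free differential algebra with two distinguished
coordinates $u$ and $v$, of weights $1$ and $-1$. We take $u$ even, and $v$ odd in
Case I and even in Case II. Let $v'$ be the even one of $v$ and $dv$, and put $U=u^p$
and $V=v'^{\,p}$. Let $\widetilde\Omega$ be the quotient of $\widehat\Omega$ by $U^2$,
$V^2$ and the $p$th powers of the even generators other than $u$ and $v'$. Let $\Omega$
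be the truncation of $\widehat\Omega$. Multiplication by $UV$ identifies $\Omega$ with
$UV\widetilde\Omega$.

\begin{lemma}\label{lemma: UV}
Let $\widehat C$ be a weighted free differential algebra of rank $m$, and let
$\varphi:\widehat C\to\widetilde\Omega$ be a weight preserving morphism that sends the
generators to elements without constant term. Let $x\in\widehat C$ be closed and of
weight $0$, and suppose that every parity preserving homomorphism $\widehat C\to G$
kills $x$. Then $\varphi(x)=UVy$, where $y\in\Omega$ has height at most $m$.
\end{lemma}

\begin{proof}
Let $Z_1,Z_2,\dots$ be the $p$th powers of the even generators of $\widehat C$. The
monomials that survive in the truncation $C$ form a basis of $\widehat C$ over
$k[Z_1,Z_2,\dots]$. Identify their span with $C$, and write
\[
 x=x_0+\sum_iZ_ix_i+\sum_{i\le j}Z_iZ_jx_{ij}+\cdots,
\]
with coefficients in $C$. Since $C$ embeds in $G$, we have $x_0=0$. Suppose that $Z_i$
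has nonzero weight. The quotient of $\widehat C$ by $Z_i-1$ and the other $Z_j$ is
isomorphic to $C$ as a superalgebra, so it too embeds in $G$. Hence
$x_i+x_{ii}+\cdots=0$. These summands have different weights, and so $x_i=0$.

The only even monomials of positive degree in $\widetilde\Omega$ with a nonzero $p$th
power are $u$, $v'$ and $uv'$. Therefore $\varphi(Z_i)$ is a scalar multiple of $U$, of
$V$ or of $UV$, according as the weight of $Z_i$ is positive, negative or zero. It
follows that $\varphi(x)=UV\varphi_0(x')$, where $\varphi_0:C\to\Omega$ is the induced
morphism. Here $x'$ is a linear combination of the $x_i$ with $Z_i$ of weight $0$ and
the $x_{ij}$ with $Z_i$ and $Z_j$ of opposite nonzero weights.

The derivation of $\widehat C$ is linear over the $Z_i$. On the span of our basis it
has the form $d_0+\sum Z_i\partial_i$, where $d_0$ is the derivation of $C$ and the
$\partial_i$ are linear operators on $C$. From $dx=0$ we obtain
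\[
 d_0x_i+\partial_ix_0=0,\qquad d_0x_{ij}+\partial_ix_j+\partial_jx_i=0\quad(i\ne j).
\]
Thus $x'$ is closed in $C$, and Lemma~\ref{lemma: class}~(ii) completes the proof.
\end{proof}

\begin{corollary}\label{corollary: few variables finite}
If $f\in T_r(A)$, then each outer entry of each value of $f$ on $B'(\widetilde\Omega)$
has the form $UVy$, where $y$ has height at most $2n^2r$. If $f\in CP_r(A)$, the same
holds for the off-diagonal outer entries.
\end{corollary}

\begin{proof}
We may assume that $f$ involves $r$ variables. As in Lemma~\ref{lemma: few variables},
lift the arguments to $B'(\widehat C)$. Use one new coordinate, of the appropriate
weight, for each parameter and for each homogeneous component of each $\eta$, and one
new constant for each homogeneous component of each $s$. Then $\widehat C$ has rank at
most $2n^2r$. The entries in question of the value of $f$ at the lifted arguments are
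closed and of weight $0$. Every parity preserving homomorphism to $G$ kills them, so
Lemma~\ref{lemma: UV} applies.
\end{proof}

Over a finite field, idempotents take the place of the separating polynomial.

\begin{lemma}\label{lemma: lifting}
Let $R$ be a finite unitary $k$-algebra. There is a finite quotient $F$ of a free
unitary algebra of finite rank such that $F$ maps onto $R$, and every substitution in
$A$ factors through $F$. Orthogonal idempotents of $R$ lift to orthogonal idempotents
of $F$, and the radical $J$ of $F$ maps onto the radical of $R$. Under any homomorphism
$F\to A$, the elements of $J$ become nilpotent, and after a conjugation in $A$ the
lifted idempotents become diagonal matrices with entries $0$ and $1$.
\end{lemma}

\begin{proof}
Suppose that $R$ has $q$ generators. Let $C$ be the free supercommutative algebra on
$n^2q$ even and $n^2q$ odd generators, modulo the $p$th powers of the even ones. By
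Lemma~\ref{lemma: basic}~(i), each $q$-tuple in $A$ is a homomorphic image of a
$q$-tuple in the finite algebra $\cA(C)$. So the identities of $A$ in $q$ variables form
an ideal of finite codimension. Let $F$ be the quotient by the intersection of this
ideal with the kernel of the map onto $R$.

The lifting statements are standard for finite dimensional algebras. For the last
statement, diagonalize the constant terms of the idempotents, and recall that two
systems of orthogonal idempotents that agree modulo a nil ideal are conjugate.
\end{proof}

\begin{lemma}\label{lemma: finite identities}
For each $t\ge1$ and a suitable $\widetilde\Omega$, some identity of $A$ takes on
$B'(\widetilde\Omega)$ a value $UVy\,e_{1o}$, where $y$ has height $2t$.
\end{lemma}

\begin{proof}
Besides $u$, $v$ and sufficiently many odd constants, give $\widehat\Omega$ the
following coordinates. In Case II, take even $z_1,\dots,z_{2t}$ of weight $0$. In
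Case I, take $u_l$ and $v_l$, $1\le l\le t$, with the parities and weights of $u$ and
$v$, respectively.

Apply Lemma~\ref{lemma: lifting} to $R=B'(\widetilde\Omega)$. Lift
$e_{11},\dots,e_{oo},e$ to orthogonal idempotents
$\varepsilon_1,\dots,\varepsilon_o,\varepsilon$ of $F$. Lift $\alpha_1(u)$ and
$\beta_1(v)$ to $y_0\in\varepsilon_1J\varepsilon$ and
$y'_0\in\varepsilon J\varepsilon_1$. For $l<o$, lift $\gamma_le_{l,l+1}$ to
$\sigma_l\in\varepsilon_lF\varepsilon_{l+1}$, where $\gamma_l$ is a new odd constant if
that entry is required to be odd, and is $1$ otherwise. Put
$\sigma=\varepsilon_1\sigma_1\cdots\sigma_{o-1}$ and
$\gamma=\gamma_1\cdots\gamma_{o-1}$.

We shall define an element $f\in F$, compute its image in $R$, and show that every
homomorphism $F\to A$ kills it. Any polynomial that represents $f$ is then the required
identity. In the last step we may assume that the images of the idempotents are
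diagonal. We may also assume that they are all nonzero, since $f$ will be a product in
which each of them occurs.

\smallskip
\emph{Case II.} Lift $\xi(z_l)$ to $x_l\in\varepsilon F\varepsilon$, and let
\[
 f=y_0\,w_t(x_1,\dots,x_{2t})\,y'_0\,(y_0y'_0)^{p-1}\sigma.
\]
We have $\bigl((u-du)(v-dv)\bigr)^p=UV$. So by Lemma~\ref{lemma: basic}~(ii), the image
of $f$ in $R$ is $2^{-t}UV\omega(z_1)\cdots\omega(z_{2t})e_{1o}$.

In $A$, the $n$ idempotents all have rank one, so each factor of $f$ has at most one
nonzero entry. The entry of $w_t$ is central in $G$. The entry of $y_0y'_0$ is
nilpotent, so its $p$th power is zero. Hence $f$ maps to $0$.

\smallskip
\emph{Case I.} Lift $\alpha_1(u_l)$ and $\beta_1(v_l)$ to
$y_l\in\varepsilon_1J\varepsilon$ and $y'_l\in\varepsilon J\varepsilon_1$. For
$2\le l\le a-1$, lift $e_{1l}$ and $e_{l1}$ to $c_l\in\varepsilon_1F\varepsilon_l$ and
$c'_l\in\varepsilon_lF\varepsilon_1$. Let
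\[
 f=y_0\,(y'_1y_1)^p\cdots(y'_ty_t)^p\,y'_0\,(y_0y'_0)^{p-1}
 \prod_{l=2}^{a-1}(c_lc'_l)^2\;\sigma.
\]
We have $\alpha_1(u)\beta_1(v)=-d(uv)e_{11}$, whose $p$th power is $-UVe_{11}$. Also
\[
 \bigl(d(u_lv_l)\bigr)^{p-1}=(u_l\,dv_l)^{p-1}-(u_l\,dv_l)^{p-2}\,du_l\cdot v_l.
\]
Multiplying this by $\beta_1(v_l)\alpha_1(u_l)$, and using $u_l^p=(dv_l)^p=0$, we find
that $\bigl(\beta_1(v_l)\alpha_1(u_l)\bigr)^p=\omega(u_l)\omega(v_l)e$. So the image of
$f$ in $R$ is
\[
 -UV\gamma\prod_{l=1}^t\omega(u_l)\omega(v_l)\;e_{1o}.
\]

Now consider the images in $A$. If $\varepsilon$ has rank one, then $y'_1y_1$ has a
single entry, which is nilpotent, and so $(y'_1y_1)^p=0$. Otherwise $\varepsilon$ has
rank two, and each $\varepsilon_l$ is a matrix unit $e_{i_li_l}$. If $|i_l|\ne|i_1|$
for some $l\le a-1$, then the entry of $c_l$ is odd and $(c_lc'_l)^2=0$. So assume that
$|i_1|=\dots=|i_{a-1}|$. No parity occurs more than $a$ times, so at most one of the two
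indices of $\varepsilon$ has parity $|i_1|$. If neither does, then $y_1$ is a row of two
odd entries that occurs $p\ge3$ times, and $f$ maps to $0$.

In the remaining case, $y_l$ is a row $(g_l,h_l)$ and $y'_l$ is a column
$(g'_l,h'_l)^{T}$, with $g_l,g'_l$ even and $h_l,h'_l$ odd. Put
$q_{lm}=g_lg'_m+h_lh'_m$, with subscripts taken modulo $t+1$. The entry of $f$ is a
multiple of
\[
 Q=\prod_{l=0}^tq_{ll}^{\,p-1}q_{l,l+1}.
\]
Every $q_{lm}$ is nilpotent. Hence all the $g_l$ are nilpotent, or all the $g'_m$ are.
The two cases are symmetric, so assume that $g_l^p=0$ for all $l$. Then a nonzero term
in the expansion of $Q$ contains each $h_l$ exactly once, and therefore each $h'_m$
exactly once. It follows that
\[
 Q=\det(H)\prod_{l=0}^t(g_lg'_l)^{p-1}h_lh'_l,
\]
where $H_{lm}$ is the exponent of $q_{lm}$ in $Q$. Each row of $H$ has sum $p$, so
$\det(H)=0$ in $k$.
\end{proof}

\begin{theorem}\label{theorem: finite}
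Let $k$ be a finite field of characteristic $p>2$. Then $M_n(G)$ is not finitely based
for $n\ge2$, and $M_{a,b}(G)$ is not finitely based for $a+b\ge3$. For $a+b\ge4$, the
$T$-space $CP(M_{a,b}(G))$ is not finitely generated.
\end{theorem}

\begin{proof}
Given $r$, take $t>n^2r$. By Corollary~\ref{corollary: few variables finite}, the
identity of Lemma~\ref{lemma: finite identities} does not lie in $T_r(A)$. If $o>1$, it
does not lie in $CP_r(A)$ either.
\end{proof}

Together with Theorem~\ref{theorem: infinite} and the finite basis for $T(G)$ given in
\cite{BR2}, this yields the following.

\begin{corollary}
Over any field of characteristic $p>2$, and for $a,b\ge2$, neither the $T$-ideal
$T(M_{a,b}(G))$ nor the $T$-space $CP(M_{a,b}(G))$ is finitely generated. Over a finite
field of characteristic $p>2$, the algebra $M_n(G)$ is finitely based if and only if
$n=1$.
\end{corollary}

\section{The central polynomials of $M_n(G)$ over an arbitrary field of characteristic $p>2$}

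In this section $A=M_n(G)$, with $n\ge1$, and $\theta$ is the identity matrix. For a
truncated differential algebra $\Omega$ with $d^2=0$, the algebra $B(\Omega)$ is now
defined by the equation $dP=\bar P-P$. It consists of the matrices whose entries have
the form $z-\frac12dz$, with $z$ even.

\begin{lemma}\label{lemma: central few variables}
If $f\in CP_r(A)+T(A)$, then each value of $f$ on $B(\Omega)$ is a scalar matrix whose
diagonal entry has height at most $n^2r$.
\end{lemma}

\begin{proof}
The identities of $A$ vanish on $B(\Omega)\subseteq A$, so we may assume that
$f\in CP(A)$ involves $r$ variables. As before, lift the arguments to $B(C)$, where $C$
has $n^2r$ even coordinates. The value of $f$ there is $c\cdot1$, with $c$ even. It lies
in $B(C)$, so $dc=\bar c-c=0$. Now apply Lemma~\ref{lemma: class}~(ii).
\end{proof}

\begin{lemma}\label{lemma: central large}
Let $t\ge1$, and let $\Omega$ have even coordinates $z_1,\dots,z_{2t}$. Then some
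element of $CP(A)$ takes the value $\omega(z_1)\cdots\omega(z_{2t})\cdot1$ on
$B(\Omega)$.
\end{lemma}

\begin{proof}
Let $m_1=w_t\,(y_1\cdots y_n)^p$, and for $2\le j\le n$ consider its rotation
\[
 m_j=y_j\cdots y_n\,w_t\,(y_1\cdots y_n)^{p-1}\,y_1\cdots y_{j-1}.
\]
Give the position before each $y_l$ the colour $l$, and the position after it the colour
$l+1$ (modulo $n$). Give colour $1$ to all positions inside or next to $w_t$. All the
monomials of $m_j$ then have the same colouring.

Suppose first that $k$ is infinite. Let $\Delta_j$ be obtained from the separating
polynomial of $m_j$ by repeating factors until each pair of colours contributes exactly
$N$ factors, where $N$ is independent of $j$. With a new variable $x$, put
$f=\sum_jm_j^{\Delta_j}$.

To see that $f\in CP(A)$, take $x$ diagonal, as Lemma~\ref{lemma: basic}~(iii) allows.
The entries $\delta_i$ of $x^p$ are then scalars. There are $n$ colours, so in a nonzero
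term of (\ref{equation: paths}) the colour $l$ receives a single index $\rho(l)$, where
$\rho$ is a permutation. The coefficient of such a term is
$\prod_{l<m}(\delta_{\rho(l)}-\delta_{\rho(m)})^N$. The polynomial $w_t$ contributes its
value at the $(\rho(1),\rho(1))$ entries, which is central. The $y_l$ contribute the
$p$th power of a rotation of the product $\prod_l(y_l)_{\rho(l),\rho(l+1)}$. By
Lemma~\ref{lemma: basic}~(i), this power is a scalar that does not depend on the
rotation. So the terms that belong to $\rho$ and $j$ add up to
$c_\rho e_{\rho(j)\rho(j)}$, where $c_\rho$ is even and independent of $j$. Summing over
$j$, we see that the value of $f$ is $(\sum_\rho c_\rho)\cdot1$.

Now substitute for $x$ a diagonal matrix with distinct entries in $k$, and let
\[
 y_l\mapsto e_{l,l+1},\qquad x_l\mapsto(z_l-\tfrac12dz_l)e_{11}.
\]
Only the identity permutation contributes. By Lemma~\ref{lemma: basic}~(ii), the value
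of $f$ is a nonzero scalar multiple of $\omega(z_1)\cdots\omega(z_{2t})\cdot1$.

If $k$ is finite, apply Lemma~\ref{lemma: lifting} to $R=B(\Omega)$. Lift the $e_{ll}$
to orthogonal idempotents $\varepsilon_l$, and lift the matrices just displayed to
$y_l\in\varepsilon_lF\varepsilon_{l+1}$ and $x_l\in\varepsilon_1F\varepsilon_1$. Put
$f=\sum_jm_j\in F$. Under a homomorphism to $A$, either some $\varepsilon_l$ maps to
$0$, and then so does $f$, or every $\varepsilon_l$ acquires rank one. In the latter
case the computation above applies, with a single permutation and with coefficient $1$.
Thus $f$ is represented by an element of $CP(A)$, and its image in $R$ is
$2^{-t}\omega(z_1)\cdots\omega(z_{2t})\cdot1$.
\end{proof}

\begin{theorem}\label{theorem: central}
Let $k$ be any field of characteristic $p>2$, and let $n\ge1$. Then $CP(M_n(G))$ is not
finitely generated as a $T$-space, even modulo $T(M_n(G))$.
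\end{theorem}

\begin{proof}
If $2t>n^2r$, then by Lemma~\ref{lemma: central few variables} the polynomial of
Lemma~\ref{lemma: central large} does not lie in $CP_r(A)+T(A)$.
\end{proof}

The case $n=1$ of Theorem~\ref{theorem: central} is the result of \cite{BR3,BKKS}
mentioned in the introduction.

\end{document}
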